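\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{nonumberremark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sq}{Sq}

\title{Fundamental groups of positively curved quotients of Bazaikin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study closed positively curved manifolds whose universal cover has the rational cohomology of a Bazaikin space. With $T^2$ symmetry, the fundamental group has cyclic Sylow subgroups and a normal cyclic subgroup of index one or three, and three is attained. With $T^3$ symmetry it is cyclic. If the cover is homotopy equivalent to a Bazaikin space, we determine exactly which groups occur with circle symmetry. We also show that Bazaikin spaces admit no free smooth involution.
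\end{abstract}

\maketitle

\section{Introduction}

A closed manifold of positive sectional curvature has finite fundamental group, of order at most two if the dimension is even. It is not known which groups occur in odd dimensions. The spherical space form groups do, and they satisfy the \emph{$(p^2)$ condition} for every prime $p$: they contain no copy of $\Z_p\times\Z_p$. Chern asked whether positive curvature forces this. Examples in dimension seven show that it does not for $p=2$ and $p=3$ (see \cite{Shankar, GroveShankar, GSZ}).

Symmetry gives more control. Rong \cite{Rong} showed that an isometric circle action yields a cyclic subgroup of the fundamental group whose index is bounded in terms of the dimension. In dimension $13$, Frank, Rong, and Wang \cite{FRW} showed that $T^4$ symmetry makes the group cyclic. See \cite{Kennard, KKS} for further results of this kind.

The work closest to ours is that of Khalili Samani \cite{KS}. She assumes that the universal cover is a \emph{rational cohomology Bazaikin space}, that is, it has the rational cohomology ring of $\mathbb{CP}^2\times\s^9$. With $T^2$ symmetry she finds a cyclic subgroup of index $27$ or dividing $18$, and of index at most $9$ under an additional mod $3$ hypothesis. With $T^3$ symmetry she finds one of index at most three. We know of no later improvement of these bounds. We replace both by the optimal ones, and we also treat circle symmetry.

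As in \cite{KS}, let $\cC_d$ be the class of groups
\[
\Gamma(m,n,r)=\langle\alpha,\beta:\alpha^m=\beta^n=1,\ \beta\alpha\beta^{-1}=\alpha^r\rangle,\qquad \gcd((r-1)n,m)=1,
\]
where $r$ has order $d$ modulo $m$ and $d$ divides $n$. The groups in $\cC_1$ are the finite cyclic groups.

\begin{main}\label{thm:A}
Let $M^{13}$ be a closed, positively curved Riemannian manifold whose universal cover is a rational cohomology Bazaikin space. Suppose that $T^k$ acts effectively and isometrically on $M$.
\begin{enumerate}
\item If $k=1$, then $\pi_1(M)$ has a cyclic subgroup of index at most $45$ and satisfies the $(p^2)$ condition for $p\notin\{3,5,11\}$.
\item If $k=2$, then $\pi_1(M)\in\cC_1\cup\cC_3$. In particular, $\pi_1(M)$ has a normal cyclic subgroup of index one or three and satisfies every $(p^2)$ condition.
\item If $k=3$, then $\pi_1(M)$ is cyclic.
\end{enumerate}
\end{main}

The next theorem shows that the index three in (2) is attained, so that $T^3$ cannot be replaced by $T^2$ in (3). It also shows that one circle suffices for a complete classification once the homotopy type of the cover is fixed.

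\begin{main}\label{thm:B}
Consider the closed, positively curved Riemannian manifolds that admit an effective isometric $T^k$-action and whose universal cover is homotopy equivalent to a Bazaikin space. Their fundamental groups are exactly
\begin{enumerate}
\item the groups of odd order in $\cC_1\cup\cC_3$, if $k=1$ or $2$;
\item the cyclic groups of odd order, if $k=3$ or $4$.
\end{enumerate}
Each of these groups is realized by an isometric quotient of a Bazaikin space.
\end{main}

For example, the non-abelian group of order $21$, which is not a spherical space form group, acts freely and isometrically on the Bazaikin space $B_{(1,1,1,3,9)}$.

The restriction to odd order needs neither curvature nor symmetry. Nor does the existence of some bound on the index.

\begin{main}\label{thm:C}
Let $\Gamma$ be a finite group acting smoothly and freely on a closed manifold homotopy equivalent to a Bazaikin space. Then $\Gamma$ has odd order, satisfies the $(p^2)$ condition for $p\notin\{3,5\}$, and has a cyclic subgroup of index dividing $225$.
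\end{main}

\begin{nonumberremark}
We do not claim that $45$ and $225$ are optimal. In particular, we have not been able to decide whether the conclusion of Theorem \ref{thm:A}(2) holds for $k=1$ under the rational hypothesis alone.

A bound below $15$ would require a new use of positive curvature. Indeed, $\Gamma(7,9,2)$ and $\Gamma(11,25,3)$ act freely and unitarily on $\s^5$ and $\s^9$ (see \cite{Wolf}). Their orders are coprime, so their product acts freely on the quotient of $\s^5\times\s^9$ by the diagonal Hopf action. This quotient is a non-negatively curved rational cohomology Bazaikin space with a commuting free isometric circle action. The product has no cyclic subgroup of index less than $15$.
\end{nonumberremark}

We now describe the proofs. The starting point is the divisibility obstruction of \cite[Lemma 4.1]{KS}, which extends \cite[Proposition 5.1]{Kennard}. We use a version that holds for groups of any order, and we add three ingredients.

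First, a subgroup of index at most two preserves every fixed point component of every circle, and these components enter an Euler characteristic formula whose total is $15$. As $15$ is odd, $T^2$ symmetry provides a circle or a rational $5$-sphere that is preserved by the whole group. Second, a relation among exceptional orbits excludes $\Z_3\times\Z_3$ on such a $5$-sphere. Third, for the homotopy type of a Bazaikin space, a Steenrod square forces the involution in any isometric circle action to fix a rational $5$-sphere. This involution then takes the place of the second circle.

Sections \ref{sec:prelim} and \ref{sec:Baz} collect background. Section \ref{sec:obs} develops the obstructions coming from a circle action. Theorems \ref{thm:A}, \ref{thm:C}, and \ref{thm:B} are proved in Sections \ref{sec:A}, \ref{sec:C}, and \ref{sec:B}, respectively.

\section{Preliminaries}\label{sec:prelim}

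Cohomology has rational coefficients unless we say otherwise. Totally geodesic submanifolds are closed and connected. In positive curvature, those of dimension at least two have $b_1=0$, and those of odd dimension are orientable by Synge's theorem.

\begin{theorem}\label{thm:curv}
Let $M^n$ be a closed, positively curved manifold.
\begin{enumerate}
\item \textup{(Wilking \cite{Wilking})} The inclusion of a totally geodesic submanifold of codimension $k$ is $(n-2k+1)$-connected.
\item \textup{(Frankel \cite{Frankel})} Two totally geodesic submanifolds intersect if their dimensions add up to at least $n$.
\item \textup{(Berger, Sugahara \cite{Sugahara})} If $n$ is odd and $T^k$ acts isometrically, then some $T^{k-1}\subseteq T^k$ has a fixed point.
\end{enumerate}
\end{theorem}

We need two topological results on free actions.

\begin{theorem}[Davis, Weinberger {\cite[Theorem D]{Davis}}]\label{thm:Davis}
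Let a finite group act freely on a closed manifold $N^{4k+1}$ and trivially on $H^*(N)$. If $\sum_{i\leq 2k}b_i(N)$ is odd, then the group is the direct product of a cyclic $2$-group and a group of odd order.
\end{theorem}

\begin{theorem}[Heller \cite{Heller}]\label{thm:Heller}
The group $\Z_p^3$ does not act freely on a closed manifold with the mod $p$ cohomology of $\s^5\times\s^9$.
\end{theorem}

We turn to finite groups. A $p$-group that does not contain $\Z_p^2$ is cyclic or generalized quaternion. A group with cyclic Sylow subgroups lies in some $\cC_d$ (see \cite[Chapter 5]{Wolf}). For $\Gamma(m,n,r)\in\cC_d$, the centralizer $\langle\alpha,\beta^d\rangle$ of $\alpha$ is normal and cyclic of index $d$. It is \emph{maximal cyclic}, meaning that it lies in no larger cyclic subgroup.

By Kulakoff's theorem \cite{Kulakoff}, the number of subgroups of order $p$ in a non-cyclic $p$-group, $p$ odd, is congruent to $1+p$ modulo $p^2$. Groups of odd order are solvable. So they have Hall subgroups, and the Fitting subgroup contains its own centralizer (see \cite[Chapter 6]{Gorenstein}).

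\begin{lemma}\label{lem:Fitting}
Let $\Gamma$ be a group of odd order whose Sylow subgroups are cyclic or of the form $\Z_p^2$. Let $A=\prod_pA_p$ be its Fitting subgroup, and let $W_p$ be the image of $\Gamma$ in $\mathrm{Aut}(A_p)$.
\begin{enumerate}
\item The order of $W_p$ is prime to $p$. Moreover, $W_3=1$ and $|W_5|$ divides $3$. If $A_p$ is cyclic and non-trivial, then $W_p$ is cyclic and acts faithfully on the subgroup of order $p$.
\item Suppose that every $W_p$ is cyclic of square-free order. Then $\Gamma$ has a cyclic subgroup of cube-free index $I$ with the following properties. A prime $\ell$ divides $I$ only if $A_\ell$ is non-cyclic or $\ell$ divides some $|W_p|$. If $\ell^2$ divides $I$, then a Sylow $\ell$-subgroup is isomorphic to $\Z_\ell^2$ and acts faithfully on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Sylow $p$-subgroup is abelian and contains $A_p$, so $p$ does not divide $|W_p|$. The rest of (1) follows from the structure of $\mathrm{Aut}(\Z_{p^k})$ and from $|GL_2(\Z_3)|=48$ and $|GL_2(\Z_5)|=480$.

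For (2), note that $A$ is abelian and that $\Gamma/A$ embeds in $\prod_pW_p$. Hence $\Gamma/A$ has square-free exponent. Let $I$ be the index in $\Gamma$ of a cyclic subgroup of $A$ of largest order. If the Sylow $\ell$-subgroups are cyclic, then the $\ell$-part of $I$ equals that of $|\Gamma/A|$ and is at most $\ell$. If they are isomorphic to $\Z_\ell^2$, then it is $\ell$ when $A_\ell\neq1$ and $\ell^2$ when $A_\ell=1$.
\end{proof}

\section{Bazaikin spaces}\label{sec:Baz}

The spaces were introduced in \cite{Bazaikin}, and we follow the account in \cite{FZ}. Let $P_0=SU(5)/Sp(2)$, where $Sp(2)\subseteq SU(4)$ occupies the last four coordinates. The group $U(5)$ acts on $P_0$, with finite kernel, by
\begin{equation}\label{eq:action}
h\cdot g\,Sp(2)=hg\diag(\det h^{-1},I_4)\,Sp(2).
\end{equation}
Let $q=(q_1,\dots,q_5)$ consist of odd integers with $\gcd(q_i+q_j,q_k+q_l)=2$ for all distinct $i,j,k,l$. Then the circle $D_q=\{\diag(z^{q_1},\dots,z^{q_5})\}$ acts freely modulo $\pm I$, and the quotient $B_q=P_0/D_q$ is a Bazaikin space.

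If all $q_i$ are positive, then $B_q$ has a positively curved metric induced by a left-invariant metric on $SU(5)$ that is right-invariant under $S(U(1)\times U(4))$. The action \eqref{eq:action} is isometric for this metric. To see this, write $h=\lambda h'$ with $h'\in SU(5)$, so that $h$ acts by $g\mapsto h'g\diag(\lambda^{-4},\lambda I_4)$. Hence the centralizer of $D_q$ acts isometrically on $B_q$.

The space $B_q$ is simply connected, $H^2(B_q;\Z)\cong\Z$, and $H^*(P_0;\Z)$ is an exterior algebra on classes $y$ and $z$ of degrees $5$ and $9$. Since $H^*(SU(5);\Z_2)\to H^*(Sp(2);\Z_2)$ is onto, $H^*(P_0;\Z_2)$ injects into $H^*(SU(5);\Z_2)=\Lambda(x_3,x_5,x_7,x_9)$. There $\Sq^4x_5=x_9$, so
\begin{equation}\label{eq:Sq4}
\Sq^4y=z\quad\text{in }H^*(P_0;\Z_2).
\end{equation}

The next two lemmas are, apart from the last sentence of the second, Lemmas 3.2 and 5.1 of \cite{KS}.

\begin{lemma}\label{lem:Gamma1}
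Let a finite group $\Gamma$ act freely on a closed rational cohomology Bazaikin space $X$. The kernel $\Gamma_1$ of the action on $H^*(X)$ has index at most two.
\end{lemma}

\begin{proof}
An element $\gamma\neq1$ acts on $H^2(X)$ and $H^9(X)$ by signs $\epsilon$ and $\delta$. Its Lefschetz number $(2+\epsilon)(1-\delta)$ vanishes, so $\delta=1$.
\end{proof}

\begin{lemma}\label{lem:tg}
Let $X$ be a closed, simply connected, positively curved rational cohomology Bazaikin space. A proper totally geodesic submanifold $N$ of odd dimension has dimension at most seven. If $\dim N=7$, then $b_2(N)\geq1$ and $N$ contains no totally geodesic $5$-manifold.
\end{lemma}

\begin{proof}
We use Theorem \ref{thm:curv}(1). If $\dim N$ is $9$ or $11$, then $b_4(N)=1$, while $b_5(N)=0$ or $b_7(N)=0$, respectively. This contradicts Poincar\'e duality.

If $\dim N=7$, the inclusion is $2$-connected, so $b_2(N)\geq1$. For a totally geodesic $F^5\subseteq N$, the inclusion is $4$-connected. This gives the contradiction
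\[
b_2(N)=b_2(F)=b_3(F)=b_3(N)=b_4(N)\leq b_4(F)=0.\qedhere
\]
\end{proof}

\section{Obstructions from a circle action}\label{sec:obs}

In this section, $N$ is a closed manifold with commuting smooth actions of a circle $S$ and a finite group $\Gamma$, and $\Gamma$ acts freely. We write $L(\gamma)$ for the Lefschetz number of $\gamma\in\Gamma$ on $H^*(N/S,N^S)$, and we set $\chi_S(N)=L(1)$.

\subsection{Divisibility}

Part (1) of the following lemma is \cite[Lemma 4.1]{KS} without the assumptions on curvature and parity. Part (2) is the usual computation of the Artin exponent of a $p$-group (cf.\ \cite{Lam}).

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item If $C=\langle\gamma\rangle$ is normal and maximal cyclic in a subgroup $H\subseteq\Gamma$, then $[H:C]$ divides $L(\gamma)$.
\item If $Q\subseteq\Gamma$ is a non-cyclic $p$-group, $p$ odd, and $L$ is constant on $Q$, then $|Q|$ divides $p\,\chi_S(N)$.
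\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Illman}, $(N/S,N^S)$ is a finite $\Gamma$-CW pair. Consider only the cells outside $N^S$, and count them with the sign $(-1)^{\dim}$. By the Hopf trace formula, $L(\gamma)$ is the count of cells fixed by $\gamma$. The stabilizer of such a cell acts freely on a circle orbit, so it is cyclic.

In (1), each cell fixed by $\gamma$ has stabilizer $C$ in $H$. So $H$ permutes these cells in orbits of size $[H:C]$.

In (2), let $n_p$ be the number of subgroups of order $p$ in $Q$. Each non-trivial stabilizer in $Q$ contains exactly one of them. The count of cells with trivial stabilizer is therefore $(1-n_p)\chi_S(N)$, and it is divisible by $|Q|$. By Kulakoff's theorem, $p^2$ does not divide $1-n_p$.
\end{proof}

\begin{corollary}\label{cor:count}
Suppose that $\Gamma$ acts trivially on $H^*(N/S,N^S)$. If the prime $p$ does not divide $\chi_S(N)$, then the Sylow $p$-subgroups are cyclic. If a subgroup of $\Gamma$ lies in $\cC_d$, then $d$ divides $\chi_S(N)$.
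\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:count}(1) to $\Z_p\subseteq\Z_p^2$, to $\Z_4\subseteq Q_8$, and to $\langle\alpha,\beta^d\rangle\subseteq\Gamma(m,n,r)$.
\end{proof}

\subsection{An Euler characteristic formula}

\begin{definition}
A closed, connected, orientable manifold $N$ has \emph{type $(a,b)$} if $\dim N=2a+2b-3$ and $H^{\mathrm{even}}(N)=\Q[x]/(x^a)$ with $\deg x=2$. We then put $\mu(N)=ab$.
\end{definition}

By duality, such an $N$ has the Betti numbers of $\mathbb{CP}^{a-1}\times\s^{2b-1}$. A rational cohomology Bazaikin space has type $(3,5)$. The next lemma uses only the standard localization theory for circle actions (see \cite{AP}).

\begin{lemma}\label{lem:type}
Suppose that $N$ has type $(a,b)$ with $b\geq2$.
\begin{enumerate}
\item Each component $F$ of $N^S$ has some type $(a_F,b_F)$, and $\sum_Fa_F\leq a$.
\item $\chi_S(N)=\mu(N)-\sum_F\mu(F)$.
\item If $\Gamma$ acts trivially on $H^*(N)$, then it preserves each $F$ and acts trivially on $H^*(N/S,N^S)$.
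\end{enumerate}
\end{lemma}

\begin{proof}
Write $H^*(BS)=\Q[t]$ and consider the Gysin sequence
\[
\cdots\to H_S^{i-2}(N)\xrightarrow{\ t\ }H_S^i(N)\to H^i(N)\to H_S^{i-1}(N)\xrightarrow{\ t\ }\cdots.
\]
Since $H^1(N)=0$, we have $H_S^1(N)=0$, so $x$ lifts to $H_S^2(N)$. It follows that $1,x,\dots,x^{a-1}$ is a minimal set of generators of the $\Q[t]$-module $H_S^{\mathrm{even}}(N)$. It also follows that the kernel $K$ of $t$ lies in even degrees.

By localization, restricting to $N^S$ and setting $t=1$ maps $H_S^{\mathrm{even}}(N)$ onto $H^{\mathrm{even}}(N^S)$. The image of $x$ on $F$ is a constant plus a class of degree two, so that class generates $H^{\mathrm{even}}(F)$. Also, $F$ is orientable and of odd dimension. Hence $F$ has a type. The rank of $H_S^{\mathrm{even}}(N)$ is $k=\sum a_F$, so $k\leq a$ and $\dim K=a-k$. This proves (1).

Let $p_N$, $p_K$, and $p_N^S$ be the Poincar\'e series of $H^*(N)$, $K$, and $H_S^*(N)$, in the variable $s$. The Gysin sequence gives
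\[
p_N^S(s)=\frac{p_N(s)}{1-s^2}-\frac{s\,p_K(s)}{1-s}.
\]
At $s=-1$, this rational function has the value $\frac12a(2b-1)+\frac12(a-k)=ab-\frac k2$. The Poincar\'e series of $H_S^*(N^S)=H^*(N^S)[t]$ has the value $\sum\frac12a_F(2b_F-1)=\sum a_Fb_F-\frac k2$. The difference of the two series is a polynomial. By the exact sequence of the pair and the isomorphism $H_S^*(N,N^S)\cong H^*(N/S,N^S)$, its value at $-1$ is $\chi_S(N)$. This proves (2).

For (3), recall that rational representations of $\Gamma$ are semisimple. Induction along the Gysin sequence shows that $\Gamma$ acts trivially on $H_S^*(N)$. By localization it acts trivially on $H^*(N^S)$, and so it preserves each component. The exact sequence of the pair gives the last claim.
\end{proof}

\subsection{Rational $5$-spheres}

Fang and Rong \cite{FangRong} studied circle actions on positively curved $5$-manifolds when the universal cover is a sphere or the fundamental group is large. We need a statement that makes neither assumption.

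\begin{proposition}\label{prop:five}
Let $N$ be a positively curved rational homology $5$-sphere. Suppose that $S$ and $\Gamma$ act isometrically and that $S$ acts non-trivially. Then $\Gamma\in\cC_1\cup\cC_3$. If $S$ has a fixed point, then $\Gamma$ is cyclic.
\end{proposition}

\begin{proof}
By the Lefschetz fixed point theorem, a free action on an odd-dimensional rational sphere is trivial on cohomology. So Lemma \ref{lem:type} and Corollary \ref{cor:count} apply.

If $N^S\neq\emptyset$, then $N^S$ is connected, of type $(1,1)$ or $(1,2)$. In the first case $\Gamma$ acts freely on a circle. In the second case $\chi_S(N)=1$. Either way $\Gamma$ is cyclic.

If $N^S=\emptyset$, then $L(\gamma)=3$ for all $\gamma$. By Corollary \ref{cor:count}, it remains to derive a contradiction when $\Gamma=\Z_3^2$. We may assume that $S$ acts effectively.

Every $\gamma\in\Gamma$ fixes a point of $N/S$, and all stabilizers are cyclic. So no $\gamma\neq1$ acts trivially on $N/S$, and $G=S\times\Gamma$ acts effectively on $N$. Let $1\neq g\in G$. The components of $N^g$ have dimension one or three. A three-dimensional component $N'$ would be unique by Frankel's theorem, and hence $G$-invariant. It would be a rational sphere with $\chi_S(N')=2$, contrary to Corollary \ref{cor:count}.

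Hence $G$ acts freely outside finitely many orbits, and their isotropy groups $G_j$ act freely on the normal $3$-spheres. In particular, each $\gamma\neq1$ has finitely many fixed points in $N/S$. Their number is $L(\gamma)=3$, so they form a single $\Gamma$-orbit. Thus each of the four subgroups of order three in $\Gamma$ is the projection of exactly one $G_j$. All other $G_j$ project trivially to $\Gamma$.

Remove invariant open tubes around the exceptional orbits. What remains is a principal $G$-bundle over a compact oriented $4$-manifold $Z$ with boundary components $Y_j=\s^3/G_j$. Its $S$-factor has an Euler class $e\in H^2(Z;\Z)$, and its $\Gamma$-factor has a monodromy $\rho:H_1(Z;\Z)\to\Gamma$.

Over $Y_j$, the bundle is induced from the covering $\s^3\to Y_j$ by the inclusion $G_j\subseteq G$. So $\rho$ restricts on $H_1(Y_j;\Z)=G_j$ to the projection to $\Gamma$, and $e$ restricts to the class of the character $G_j\to S$. This character is injective because $\Gamma$ acts freely. Therefore $e$ generates $H^2(Y_j;\Z)$, and $c_j=e\cap[Y_j]$ generates $H_1(Y_j;\Z)$.

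Since $\sum_j[Y_j]=0$ in $H_3(Z;\Z)$, we have $\sum_j\rho(c_j)=0$. This is a relation $v_1+v_2+v_3+v_4=0$ among generators of the four distinct lines in $\Z_3^2$. Now $v_1+v_2$ spans one of the last two lines, say that of $v_3$. Then $v_4$ lies on the same line, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Let $X$ be the Riemannian universal cover of $M$, and let $\Gamma=\pi_1(M)$. The torus action lifts to an effective isometric action of a torus of the same rank that commutes with $\Gamma$ (see \cite[Theorem I.9.1]{Bredon}). Let $\Gamma_1$ be as in Lemma \ref{lem:Gamma1}.

\begin{lemma}\label{lem:components}
Let $F$ be a fixed point component of a circle in this torus. Then $\Gamma_1$ preserves $F$, and the type of $F$ is one of
\[
(1,1),\quad(1,2),\quad(1,3),\quad(2,2),\quad(2,3),\quad(3,2).
\]
If $\Gamma$ permutes a finite set of such components and $\sum\mu(F)$ over this set is odd, then $\Gamma$ preserves a member of the set that is a circle or a rational $5$-sphere.
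\end{lemma}

\begin{proof}
By Lemma \ref{lem:type}, $\Gamma_1$ preserves $F$, and $F$ has a type $(a,b)$. Lemma \ref{lem:tg} gives $a+b\leq5$ and excludes $(1,4)$. Positive curvature gives $b\geq2$ unless $F$ is a circle.

If the sum is odd, then an odd number of the components have type $(1,1)$ or $(1,3)$. The group $\Gamma/\Gamma_1$ has order at most two, so it fixes one of them.
\end{proof}

\subsection{Torus action with a fixed point}

\begin{lemma}\label{lem:fixed}
If a $2$-torus $T$ in the acting torus has a fixed point in $X$, then $\Gamma$ is cyclic.
\end{lemma}

\begin{proof}
We first show, following \cite[Section 5.1]{KS}, that the stabilizer in $\Gamma$ of a component $F$ of $X^T$ is cyclic. This is clear if $F$ is a circle.

For a circle $S'\subseteq T$, let $F'$ be the component of $X^{S'}$ that contains $F$. Decomposing the normal space of $F$ into weight spaces gives
\[
\sum_{S'}(\dim F'-\dim F)=13-\dim F.
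\]
By Lemma \ref{lem:tg}, all terms on the left would vanish if $\dim F\geq5$, which is impossible. So assume $\dim F=3$. The terms are $0$, $2$, or $4$, and their sum is $10$. Hence some $F'$ has dimension five. The inclusion $F\subseteq F'$ is $2$-connected, so $F'$ is a rational sphere. The stabilizer of $F$ preserves $F'$, and a circle in $T$ acts on $F'$ non-trivially and with fixed points. By Proposition \ref{prop:five}, the stabilizer is cyclic.

Choose a circle $S\subseteq T$ with $X^S=X^T$. Since $\Gamma_1$ preserves each component, it is cyclic. If $\Gamma$ is not cyclic, then $\Gamma_1$ is normal and maximal cyclic of index two. By Lemmas \ref{lem:count}(1) and \ref{lem:type}, the number $\chi_S(X)=15-\sum\mu(F)$ is then even. By Lemma \ref{lem:components}, $\Gamma$ preserves a component of $X^T$ and so is cyclic after all.
\end{proof}

Together with Theorem \ref{thm:curv}(3), this proves Theorem \ref{thm:A}(3).

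\subsection{Torus action without fixed points}

We prove Theorem \ref{thm:A}(2). By Lemma \ref{lem:fixed}, we may assume that the $2$-torus $T$ has no fixed point in $X$. There are finitely many isotropy groups, so some circle $S\subseteq T$ has no fixed point either.

The fixed points of $T/S$ in $X/S$ are the one-dimensional $T$-orbits. They form the disjoint union of the spaces $F/S$, where $F$ runs over the fixed point components of all circles in $T$. By Lemma \ref{lem:type}(2),
\[
15=\chi(X/S)=\chi\big((X/S)^{T/S}\big)=\sum_F\chi(F/S)=\sum_F\mu(F).
\]
By Lemma \ref{lem:components}, $\Gamma$ preserves some $F$ that is a circle or a rational $5$-sphere. In the first case $\Gamma$ is cyclic. In the second case $S$ acts non-trivially on $F$, and Proposition \ref{prop:five} gives $\Gamma\in\cC_1\cup\cC_3$. \qed

\subsection{Circle symmetry}

We prove Theorem \ref{thm:A}(1). Let $S$ be the acting circle, and put $\chi=\chi_S(X)=15-\sum\mu(F)$.

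\smallskip
\noindent\emph{Step 1: $\Gamma$ is the direct product of a cyclic $2$-group and a group $\Gamma'$ of odd order.}
If $\chi$ is even, then $\Gamma$ preserves a circle or a rational $5$-sphere by Lemma \ref{lem:components}. In the latter case Theorem \ref{thm:Davis} applies.

Suppose that $\chi$ is odd. For every $\gamma$, the element $\gamma^2\in\Gamma_1$ acts trivially on $H^*(X/S,X^S)$, so $L(\gamma)$ is odd. By Lemma \ref{lem:count}(1), no non-cyclic subgroup of $\Gamma$ has a cyclic subgroup of index two. In particular, a Sylow $2$-subgroup is cyclic. By Burnside's transfer theorem, it has a normal complement $\Gamma'$.

If the Sylow $2$-subgroup does not centralize $\Gamma'$, then one of its elements $\beta$ acts on $\Gamma'$ with order two. This $\beta$ inverts some $g=h^{-1}\beta h\beta^{-1}\neq1$ with $h\in\Gamma'$. Then $\langle g,\beta^2\rangle$ is cyclic of index two in the non-abelian group $\langle g,\beta\rangle$, a contradiction.

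\smallskip
It now suffices to prove the claims for $\Gamma'$. Note that $\Gamma'\subseteq\Gamma_1$.

\smallskip
\noindent\emph{Step 2: $\Gamma'$ is cyclic, or the odd part $D$ of $\chi$ is $1$, $3$, $9$, $11$, or $15$.}
If $X^S$ has a one-dimensional component, then $\Gamma'$ is cyclic.

If it has a three-dimensional component, then by Hamilton's theorem \cite{Hamilton}, $\Gamma'$ is a quotient of a three-dimensional spherical space form group. Such a group has cyclic odd Sylow subgroups and is a central extension of a finite subgroup of $SO(3)$ (see \cite{Wolf}). The odd-order quotients of finite subgroups of $SO(3)$ are cyclic. So $\Gamma'$ is abelian with cyclic Sylow subgroups, and hence cyclic.

Otherwise, all components have type $(1,3)$, $(2,2)$, $(2,3)$, or $(3,2)$, and $\sum a_F\leq3$. Then $\sum\mu(F)\in\{0,3,4,6,7,9\}$, so $\chi\in\{15,12,11,9,8,6\}$. The claim about the $(p^2)$ conditions now follows from Corollary \ref{cor:count}.

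\smallskip
\noindent\emph{Step 3: the index.}
Suppose first that $D$ divides $9$. By Corollary \ref{cor:count}, a Hall $3'$-subgroup of $\Gamma'$ is cyclic. If the Sylow $3$-subgroups are non-cyclic, then this subgroup has index at most $27$ by Lemma \ref{lem:count}(2). If they are cyclic, then $\Gamma'\in\cC_d$ with $d\mid9$.

Suppose now that $D$ is $11$ or $15$. By Lemma \ref{lem:count}(2), every non-cyclic Sylow subgroup of $\Gamma'$ is $\Z_p^2$ with $p\mid D$. We use the notation of Lemma \ref{lem:Fitting} for $\Gamma'$.

If an element induces an automorphism of order $d$ on a subgroup of order $p$, then $\Gamma'$ has a subgroup in $\cC_d$, and so $d\mid D$. Hence $|W_p|$ divides $D$ whenever $A_p$ is cyclic. If $A_{11}\cong\Z_{11}^2$, then $D=11$. In this case $W_{11}$ has no element of order five, because such an element is diagonalizable over $\Z_{11}$. Since $|GL_2(\Z_{11})|=2^4\cdot3\cdot5^2\cdot11$, it follows that $|W_{11}|$ divides $3$. Thus Lemma \ref{lem:Fitting}(2) applies and gives an index $I$.

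Let $\ell=5$ if $D=15$, and let $\ell=11$ if $D=11$. If $\ell^2$ divides $I$, then $A_\ell=1$ and $\Z_\ell^2$ acts faithfully on $A$. Since $W_3=1$, it acts faithfully on the cyclic group $A'=\prod_{p\neq3}A_p$. Then $A'$ is normal and maximal cyclic in $A'\rtimes\Z_\ell^2$, so $\ell^2\mid D$, which is false. Hence $I$ divides $45$ if $D=15$, and $I$ divides $33$ if $D=11$. \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

Let $X$ be a closed manifold homotopy equivalent to $B_q$. Pulling back $P_0\to B_q$ gives a principal circle bundle $P\to X$ with $P\simeq P_0$. Call its structure group $S_0$.

Let $H$ be a finite group or a circle acting smoothly on $X$. It acts on $H^2(X;\Z)\cong\Z$ by signs. By averaging, we can choose a connection on $P$ whose curvature transforms by the same signs. Since $X$ is simply connected, a connection is determined up to gauge by its curvature. So the lifts that preserve the connection up to sign form a compact extension
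\[
1\to S_0\to\hat H\to H\to1
\]
acting on $P$. Here $H$ acts on $S_0$ through the signs. If $H$ acts freely, then so does $\hat H$.

\subsection{Involutions}

In this subsection, coefficients are in $\Z_2$. The use of Steenrod operations on transgressions follows an idea of Oliver \cite{Oliver}.

Let a compact Lie group $K$ act on $P$, and let $cP$ be the cone on $P$. The group $H^i(cP,P)$ is non-zero only for $i=6,10,15$. By the Serre spectral sequence, there is a unique class $U_K\in H_K^6(cP,P)$ that restricts to $\delta y$, and $H_K^{6+i}(cP,P)=H^i(BK)\,U_K$ for $i\leq2$. Let $f_K$ be the image of $U_K$ in $H_K^6(cP)=H^6(BK)$. Both classes are natural in $K$. There are $\lambda_i\in H^i(BK)$ such that
\begin{equation}\label{eq:lambda}
\Sq^iU_K=\lambda_iU_K\quad\text{and}\quad\Sq^if_K=\lambda_if_K\qquad(i=1,2).
\end{equation}

If $f_K=0$, then $U_K=\delta\tilde y$ for an extension $\tilde y\in H_K^5(P)$ of $y$. By \eqref{eq:Sq4}, the class $\tilde z=\Sq^4\tilde y$ extends $z$. So $H_K^*(P)$ is a free $H^*(BK)$-module on $1,\tilde y,\tilde z,\tilde y\tilde z$. In particular, $f_K\neq0$ if $K$ is $\Z_2$ or a circle and acts freely.

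\begin{lemma}\label{lem:poly}
Let $h\neq0$ be a homogeneous element of $H^*(B\Z_2^2)=\Z_2[\xi,\eta]$ that divides $\Sq^1h$. Then $h$ is a product of linear forms and a square.
\end{lemma}

\begin{proof}
The operation $\Sq^1=\xi^2\partial_\xi+\eta^2\partial_\eta$ is a derivation, and each linear form divides its image. So we may assume that $h$ has no linear factor. Euler's identity gives
\[
\Sq^1h=(\deg h)\,\xi h+\eta(\xi+\eta)\,\partial_\eta h.
\]
Hence $h$ divides $\partial_\eta h$, and so $\partial_\eta h=0$. Likewise $\partial_\xi h=0$. Thus $h$ is a square.
\end{proof}

\begin{proposition}\label{prop:noinv}
The manifold $X$ has no free smooth involution.
\end{proposition}

\begin{proof}
Suppose that $H=\Z_2$ acts freely. Then $\hat H$ is $S^1\times\Z_2$, $O(2)$, or the normalizer of a maximal torus in $SU(2)$.

In the last case, $H^*(B\hat H)=\Z_2[w,c]/(w^3)$ with $\deg w=1$ and $\deg c=4$. So $H^6(B\hat H)$ restricts to zero on $S_0$, contrary to $f_{S_0}\neq0$.

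In the other cases, $\hat H$ contains $V=\Z_2^2$. The class $f_V$ restricts non-trivially to each subgroup of order two, so it has no linear factor. By \eqref{eq:lambda} and Lemma \ref{lem:poly}, $f_V=h^2$ for a cubic $h$. Since $h^2$ divides $\Sq^2f_V=(\Sq^1h)^2$, the cubic $h$ divides $\Sq^1h$. By Lemma \ref{lem:poly}, it has a linear factor, a contradiction.
\end{proof}

\subsection{Odd primes}

Let $\Gamma$ act freely on $X$. By Proposition \ref{prop:noinv}, it has odd order. So $\hat\Gamma$ is a central extension, and it acts trivially on $H^*(P;\Z)$.

Let $Z\subseteq\Gamma$ have prime order $p$. Then $K=\hat Z\cong S_0\times\Z_p$, and $R=H^*(BK;\Z)=\Z[x,w]/(pw)$ with $x$ and $w$ of degree two. In the integral spectral sequence of $P\to P\times_KEK\to BK$, all differentials of odd length vanish by parity. The bottom row of $E_\infty$ is therefore $R/(f,g)$, where $f=d_6y$ and $g$ represents $d_{10}z$.

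Since $K$ acts freely, this ring vanishes in high degrees. So the reductions $\bar f,\bar g\in\Z_p[x,w]$, which are forms of degrees $3$ and $5$, have no common factor. By naturality, the normalizer of $K$ in $\hat\Gamma$ fixes $\bar f$, and it fixes $\bar g$ modulo $\bar f$. We draw three conclusions.

\begin{itemize}
\item \emph{An automorphism of $Z$ induced by an element of $\Gamma$ has order $1$, $3$, or $5$.} If it is non-trivial, it acts by $w\mapsto rw$ with $r\neq1$, and after a change of basis it fixes $x$. If $x$ does not divide $\bar f$, then the coefficient of $w^3$ in $\bar f$ gives $r^3=1$. Otherwise $x$ does not divide $\bar g$, and the coefficient of $w^5$ in $\bar g$ gives $r^5=1$.

\item \emph{If $\Gamma$ contains $E\cong\Z_p^2$, then $\hat E$ is non-abelian and $p\in\{3,5\}$.} An abelian $\hat E$ would contain $\Z_p^3$, contrary to Theorem \ref{thm:Heller}. Take $Z\subseteq E$. After rescaling $w$, some element of $\hat E$ acts by $x\mapsto x+w$ and $w\mapsto w$. If $p>3$, the only invariant cubic forms are the multiples of $w^3$. Then $\bar g$ is invariant modulo $w^3$, and its $x^5$-coefficient is non-zero. Comparing coefficients of $x^4w$ gives $p=5$.

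\item \emph{A non-cyclic Sylow $p$-subgroup has order $p^2$.} Otherwise $\Gamma$ has a non-cyclic subgroup $Q$ of order $p^3$. In each case we find $E\cong\Z_p^2$ in $Q$ with $\hat E$ abelian, which is a contradiction. Hats on elements denote lifts. If $Q$ has exponent $p$, choose a central $c\neq1$. The homomorphism $Q\to S_0$, $\gamma\mapsto[\hat c,\hat\gamma]$, has a kernel of order at least $p^2$, and we take $E\ni c$ inside it. If $Q=\langle\alpha\rangle\times\langle\beta\rangle\cong\Z_{p^2}\times\Z_p$, then $[\hat\alpha^p,\hat\beta]=[\hat\alpha,\hat\beta^p]=1$. If $Q$ is non-abelian of exponent $p^2$, then its Schur multiplier is trivial, so $\hat Q\cong S_0\times Q$.
\end{itemize}

Lemma \ref{lem:Fitting} now applies, with $|W_p|\in\{1,3,5\}$ for all $p$. It gives a cyclic subgroup of index dividing $3^2\cdot5^2$. This proves Theorem \ref{thm:C}. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

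By Theorems \ref{thm:A} and \ref{thm:C}, two things remain. We must show that circle symmetry forces $\Gamma\in\cC_1\cup\cC_3$, and we must construct the examples.

\subsection{The involution in the circle}

Let $X$ be positively curved and homotopy equivalent to a Bazaikin space. Let a circle $S$ act effectively and isometrically, commuting with a free isometric action of $\Gamma$. Let $\sigma\in S$ be the involution. We keep the notation of Section \ref{sec:C}.

\begin{lemma}\label{lem:sigma}
The set $X^\sigma$ has at most two components, and one of them is a rational $5$-sphere.
\end{lemma}

\begin{proof}
We use $\Z_2$ coefficients until the last paragraph. The group $\hat S$ is a $2$-torus. Its $2$-torsion subgroup is $V=\{1,\iota,\tau,\tau'\}$, where $\iota\in S_0$ and $\tau,\tau'$ cover $\sigma$. The set $X^\sigma$ is the disjoint union of $P^\tau/S_0$ and $P^{\tau'}/S_0$.

By Lemma \ref{lem:tg}, a component of $P^\tau$ or $P^{\tau'}$ has even dimension between $2$ and $8$. It carries a free circle action, so its Euler characteristic is zero and its total Betti number is at least four. By the Smith inequality, each of $P^\tau$ and $P^{\tau'}$ is therefore empty or connected.

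The class $f_V$ is restricted from the torus $\hat S$, so $f_V=h^2$ for a cubic $h$. It restricts non-trivially to $\langle\iota\rangle$. As in Proposition \ref{prop:noinv}, $h$ divides $\Sq^1h$. By Lemma \ref{lem:poly}, $h$ is a product of linear forms, none of which vanishes on $\iota$.

Let $\xi$ and $\eta$ be the non-zero linear forms that vanish on $\tau$ and $\tau'$, respectively. After exchanging $\tau$ and $\tau'$ if necessary, $h=\xi^3$ or $h=\xi\eta^2$. In both cases $\Sq^1f_V=0$ and $\Sq^2f_V=\xi^2f_V$, so $\lambda_1=0$ and $\lambda_2=\xi^2$. Restricting to $K=\langle\tau\rangle$ gives
\[
f_K=0\quad\text{and}\quad\Sq^1U_K=\Sq^2U_K=0.
\]

Thus $H_K^*(P)$ is free over $H^*(BK)=\Z_2[w]$ on $1,\tilde y,\tilde z,\tilde y\tilde z$. By localization, $E=P^\tau$ is non-empty, and $H_K^*(P)$ injects into $H^*(E)[w]$. Put $n=\dim E\leq8$. The total Betti number of $E$ is four, so $H^*(E)$ has a basis in degrees $0$, $j$, $n-j$, $n$ for some odd $j$.

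Adding $w^5$ if necessary, we may assume that $\tilde y$ vanishes at a point of $E$. The classes $\Sq^1\tilde y$ and $\Sq^2\tilde y$ are killed by $\delta$, so they lie in $\Z_2[w]$. They vanish at that point, so they are zero. Write
\[
\tilde y|_E=y_1w^4+y_2w^3+y_3w^2+y_4w+y_5,\qquad y_i\in H^i(E).
\]
The coefficients of $w^4$ and $w^2$ in $\Sq^1\tilde y=0$ give $y_2=y_1^2$ and $y_4=\Sq^1y_3$. We have $y_1^2=0$, because $H^2(E)=0$ if $n>2$ and $E$ is a torus if $n=2$. The coefficient of $w^4$ in $\Sq^2\tilde y=0$ then gives $y_3=0$. Since $H^9(E)=0$, we obtain
\[
\tilde y|_E=y_1w^4+y_5,\qquad\tilde z|_E=y_1w^8.
\]
These classes are independent over $\Z_2[w]$, so $y_1\neq0$ and $y_5\neq0$. Hence $\{j,n-j\}=\{1,5\}$, which gives $n=6$ and $H^3(E)=0$.

The manifold $F=E/S_0$ is a five-dimensional component of $X^\sigma$. In the rational Gysin sequence $H^3(E;\Q)\to H^2(F;\Q)\to H^4(F;\Q)$, both outer groups vanish. So $F$ is a rational sphere.
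\end{proof}

The group $\Gamma$ has odd order, so it preserves this component $F$. If $S$ acts non-trivially on $F$, then Proposition \ref{prop:five} gives $\Gamma\in\cC_1\cup\cC_3$. The next lemma treats the other case.

\begin{lemma}\label{lem:pointwise}
If $S$ fixes $F$ pointwise, then $\Gamma\in\cC_1\cup\cC_3$.
\end{lemma}

\begin{proof}
Let $p$ be a prime dividing $|\Gamma|$. By Lemma \ref{lem:tg}, $F$ is a component of the fixed point set of $\Z_p\subseteq S$. The manifold $E=P|_F$ is fixed pointwise by a circle in $\hat S$ that maps isomorphically to $S$. Hence $E$ is a fixed point component of an action of $\Z_p$ on $P$, and the Smith inequality gives $\dim H^*(E;\Z_p)\leq4$.

Now $E$ has the rational cohomology of $\s^1\times\s^5$, so its integral homology has no $p$-torsion. In particular, $H_3(E;\Z_p)=0$. Moreover, the $p$-part of the finite group $H_1(F;\Z)$, which is a quotient of $H_1(E;\Z)$, is a cyclic group $\Z_{p^k}$.

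Let $F'\to F$ be the corresponding $\Z_{p^k}$-cover. We claim that $F'$ is a mod $p$ homology sphere. The largest $p$-quotient of $\pi_1(F)$ has cyclic abelianization, so it equals $\Z_{p^k}$. Therefore $H_1(F';\Z_p)=0$, and $H^4(F';\Z_p)=0$ by duality.

The pullback $E'$ of $E$ to $F'$ is the $p^k$-fold cyclic cover of $E$ that lies under its infinite cyclic cover $E_\infty$. Let $\theta$ generate the deck group of $E_\infty$. By the Wang sequence and $H_3(E;\Z_p)=0$, the map $\theta-1$ is surjective on $H_3(E_\infty;\Z_p)$ and injective on $H_2(E_\infty;\Z_p)$. The same then holds for $\theta^{p^k}-1=(\theta-1)^{p^k}$, so $H_3(E';\Z_p)=0$. The Gysin sequence of $E'\to F'$ now gives $H^2(F';\Z_p)=0$. The claim follows by duality.

The lifts of the elements of $\Gamma$ to $F'$ form an extension $\Gamma^*$ of $\Gamma$ by $\Z_{p^k}$. It has odd order and acts freely. So $\Gamma^*$ has periodic mod $p$ cohomology, with a periodicity class in degree six (cf.\ \cite{Swan}). Hence a Sylow $p$-subgroup $Q^*$ is cyclic, and its normalizer acts trivially on $H^6(BQ^*;\Z_p)$. An element acting on $Q^*$ by the $r$-th power acts on this cohomology group by $r^3$, so $r^3\equiv1\pmod p$.

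The Sylow $p$-subgroups of $\Gamma^*$ are the preimages of those of $\Gamma$. So both conclusions pass to $\Gamma$, for every $p$. Thus $\Gamma=\Gamma(m,n,r)$ with $r^3\equiv1\pmod p$ for all $p\mid m$. Since $r^n\equiv1\pmod m$ and $\gcd(m,n)=1$, it follows that $r^3\equiv1\pmod m$.
\end{proof}

\subsection{Examples}

We look for free subgroups of the natural isometry group, as was done in dimension seven in \cite{Shankar, GroveShankar, GSZ}. For coprime positive integers $u$ and $v$, put
\[
q=(1,1,1,2u-1,2v-1).
\]
Then $B_q$ is a positively curved Bazaikin space on which $U(3)\times U(1)^2$ acts isometrically. The center of this group, divided by $D_q$, is a $2$-torus acting with finite kernel.

By \eqref{eq:action}, an element $h\in U(5)$ with a fixed point in $P_0$ is conjugate to $\diag(\det h,h')$ for some $h'\in Sp(2)$. So its eigenvalues include two disjoint pairs, each with product one.

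Let $p$ be an odd prime and $\zeta$ a primitive $p$-th root of unity. Suppose that $h\in U(3)\times U(1)^2$ has eigenvalues $\zeta^{e_1},\zeta^{e_2},\zeta^{e_3}$ in the first block, with $e_1+e_2+e_3\equiv0\pmod p$, and that its last two entries both equal $\zeta^c$. If $h$ has a fixed point in $B_q$, then $\diag(z^{q_1},\dots,z^{q_5})h$ has one in $P_0$ for some $z$.

With $\{i,j,k\}=\{1,2,3\}$, the possible pairings are $\{ij,k4\}$, $\{ij,k5\}$, $\{ij,45\}$, and $\{i4,j5\}$. Eliminating $z^2$ from the two equations of a pairing gives, respectively, the following congruences modulo $p$:
\begin{equation}\label{eq:fix}
(u+1)e_k\equiv-c,\quad(v+1)e_k\equiv-c,\quad(u+v-1)e_k\equiv-2c,\quad v(e_i+c)\equiv u(e_j+c).
\end{equation}
None of them holds, for any ordering $i,j,k$, in the following three cases.
\begin{enumerate}
\item[(a)] The $e_i$ are distinct and non-zero, $c\equiv0$, and $u\equiv v\equiv1$.
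\item[(b)] All $e_i$ are zero, $c\equiv1$, and $u\not\equiv v$.
\item[(c)] $p=3$, the $e_i$ are distinct, $c\equiv1$, and $u\equiv v\equiv-1$.
\end{enumerate}

Let $\Gamma=\Gamma(m,n,r)\in\cC_3$ have odd order. Then $3\mid n$ and $1+r+r^2\equiv0\pmod m$. Let $\omega$ and $\nu$ be primitive roots of unity of orders $m$ and $n$. Let $\Pi$ be the $3\times3$ permutation matrix that conjugates $\diag(h_1,h_2,h_3)$ to $\diag(h_2,h_3,h_1)$. Define a homomorphism $\Gamma\to U(3)\times U(1)^2$ by
\[
\alpha\mapsto\diag(\omega,\omega^r,\omega^{r^2},1,1),\qquad\beta\mapsto\diag(\Pi,\nu,\nu).
\]
Choose $u>0$ with $u\equiv1\pmod m$ and $u\equiv-1\pmod n$. By Dirichlet's theorem, we can choose a prime $v>u$ such that $v\equiv1\pmod p$ for every prime $p\mid mn$, with one exception: if $9\nmid n$, we require $v\equiv-1\pmod3$ instead of $v\equiv1\pmod 3$.

Every subgroup of prime order $p$ is conjugate to $\langle\alpha^{m/p}\rangle$ or $\langle\beta^{n/p}\rangle$. The element $\alpha^{m/p}$ falls under (a). The element $\beta^{n/p}$ falls under (b) if $3$ divides $n/p$, and under (c) otherwise. Hence $\Gamma$ acts freely on $B_q$. It commutes with the $2$-torus above, so $B_q/\Gamma$ is positively curved, has $T^2$ symmetry, and has fundamental group $\Gamma$.

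For $\Gamma(7,3,2)$, the smaller choice $(u,v)=(2,5)$ also works, as one checks from \eqref{eq:fix}. This is the example in the introduction.

Finally, let $n$ be odd and take $(u,v)=(1,2)$. By (b), the group $\Z_n$ generated by $\diag(1,1,1,\nu,\nu)$ acts freely on $B_{(1,1,1,1,3)}$. It commutes with the diagonal torus of $U(5)$, which induces an action of $T^4$ with finite kernel on the quotient. This completes the proof of Theorem \ref{thm:B}. \qed

\end{document}
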